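\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[The Atiyah algebroid of a corner]{A Direct Derivation of the Atiyah Algebroid on a Corner in Palatini--Cartan Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Canepa and Cattaneo that the tangent corner theory of four-dimensional Palatini--Cartan gravity yields an Atiyah algebroid. One change of variables, which needs no reference connection, turns the corner data into those of a Lie--Poisson structure. The corner action is derived along the way from the BFV data on the boundary.
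\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The purpose of this note is to derive, with very little computation, the Atiyah algebroid that Canepa and Cattaneo \cite{CC} found on two-dimensional corners of Palatini--Cartan gravity.

In the BFV formalism, gravity on a hypersurface $\Sigma$ is described by a graded symplectic manifold with a cohomological vector field. When $\Sigma$ has a boundary $\Gamma$, integration by parts leaves a two-form and an action on $\Gamma$. The \emph{tangent theory} is the case in which the ghosts for the diffeomorphisms transversal to $\Gamma$ vanish on $\Gamma$. Its reduction is a BF$^2$V manifold, and therefore defines a Poisson bracket. The theorem of \cite[Section~7.2]{CC} identifies this bracket, on linear observables, with that of the Atiyah algebroid $\ad P\oplus T\Gamma$ of the Lorentz bundle $P$.

The original argument has several stages. The corner action is obtained from the modified master equation by a long computation. The data are then rewritten around a reference connection, and the reduction is carried out with the help of a study of the Pfaffian. Finally, the brackets of the observables and those of the split Atiyah algebroid are computed separately and compared.

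We work on the total space of $P$ instead. The Lorentz ghost $c$ and the diffeomorphism ghost $\xi$ are, up to sign, the vertical and horizontal parts of one invariant vector field $v$, the splitting being given by the \emph{dynamical} connection $\omega$. The coframe $e$ and $\omega$ define a linear functional $\mu$ on invariant vector fields, $\pair{\mu}{a}=-\frac12\int_\Gamma ee\,\iota_a\omega$. The whole boundary term in the variation of the BFV action turns out to be $\pair{\delta\mu}{v}$. Counting the ghost degree then gives the corner action, and the corner data read
\[
\varpi=\pair{\delta\mu}{\delta v},\qquad S=\tfrac12\pair{\mu}{[v,v]}.
\]
The bracket in $S$ is the Atiyah bracket by definition, so no comparison is left to make. We never need the transformation laws of $c$ and of the antifields, nor do we invert the wedge product with $e$.

Conventions are fixed in Section~\ref{s:prelim}. In Section~\ref{s:boundary} we state the boundary data of \cite{CCS}, which are the starting point both of \cite{CC} and of this note. The proof occupies Section~\ref{s:corner} and uses no result of \cite{CC}. It covers the reduced theory as well as the larger $BF$-like theory considered there, for any value of the cosmological constant. Appendix~\ref{s:dictionary} translates our formulas into the variables of \cite{CC}. The $P_\infty$ algebras that are also studied in \cite{CC} are a separate matter, which we do not treat.

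The ingredients have a history. Invariant vector fields on $P$ as symmetries of tetrad gravity, and the corresponding Noether charges, of which $\mu$ is an instance, are discussed in \cite{FFR,Pra}. The Atiyah algebroid is used to describe BRST ghosts in \cite{CL21}. Corner symmetry algebras in the covariant phase space approach are studied in \cite{FGP}, and are related to Atiyah algebroids in \cite{CL23}. The work closest in spirit to ours is that of Riello and Schiavina \cite{RS}, who obtain corner Poisson structures for gauge theories with a local momentum map. What is added here is the observation that the BFV corner data of the tangent theory take Lie--Poisson form, off shell, in the variables $(\mu,v)$. More recently, Cattaneo, Fila-Robattino and Tecchiolli \cite{CFT} have constructed a corner Poisson structure that also includes the transversal symmetries. They reduce a pre-Dirac structure, which requires proving isotropy, involutivity and maximality; these steps are not needed for the theorem considered here.

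\section{Preliminaries and conventions}\label{s:prelim}
In this section we recall how a corner structure is induced and what the Atiyah algebroid is.

\begin{remark}
The material is standard. For induced structures see \cite{CMR}, and for Atiyah algebroids see \cite{Ati,Mac}. The use of the Euler vector field to recover a Hamiltonian, and the correspondence between Poisson manifolds and dg symplectic manifolds of degree one, can be found in \cite{Roy}.
\end{remark}

Signs follow the Koszul rule for the total degree, and wedge products are omitted. The de~Rham differential $\dd$ and the differential $\delta$ on the space of fields are odd and anticommute. If $u$ is an odd vector field, then $\iota_u$ is even and $L_u=\iota_u\dd-\dd\iota_u$; the same holds on the space of fields with $\delta$ in place of $\dd$. In an integral, the volume form is moved to the right.

\subsection{Induced structures and derived brackets}
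Let $(\varpi^\partial,S^\partial,Q)$ be local BFV data on $\Sigma$, of ghost degrees $0$, $1$, $1$. Thus $Q^2=0$, and $\iota_Q\varpi^\partial$ is the bulk term left in $\delta S^\partial$ after integrating by parts. If $\partial\Sigma\neq\emptyset$, the \emph{pre-corner} one-form, two-form and action are defined by
\[
\widetilde\alpha=\iota_Q\varpi^\partial-\delta S^\partial,\qquad
\widetilde\varpi=\delta\widetilde\alpha,\qquad
\delta\widetilde S=\iota_Q\widetilde\varpi,
\]
with $\widetilde S$ of degree $2$. Since $\widetilde\varpi=-L_Q\varpi^\partial$ is $Q$-invariant, $\iota_Q\widetilde\varpi$ is closed. Cartan's formula for the Euler vector field $R$, which multiplies each field by its ghost degree, then shows that $\widetilde S$ exists, is unique, and is given by
\begin{equation}\label{e:euler}
\widetilde S=\tfrac12\,\iota_R\iota_Q\widetilde\varpi.
\end{equation}

If the quotient by the kernel of $\widetilde\varpi$ is smooth, the data $(\varpi,S)$ induced on it are the \emph{BF$^2$V structure} of the corner. When the quotient is a shifted cotangent bundle $T^*[1]\calN$, the base carries the derived Poisson bracket
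\begin{equation}\label{e:derived}
\{f,g\}_2=\{\{S,f\},g\}=\mathbb X_g\mathbb X_fS,
\qquad\text{where }\iota_{\mathbb X_f}\varpi=\delta f .
\end{equation}

\subsection{The Atiyah algebroid}
Let $P$ be a principal $G$-bundle over a closed oriented surface $\Gamma$.

\begin{definition}
The \emph{Atiyah algebroid} of $P$ is the vector bundle $A=TP/G$ over $\Gamma$. Its sections are the invariant vector fields on $P$, its bracket is their Lie bracket, and its anchor is the projection $\rho\colon A\to T\Gamma$.
\end{definition}

We identify $\ad P$ with the kernel of $\rho$ by the map $j$ such that $\iota_{j\varphi}\omega=-\varphi$ for every connection $\omega$; with this sign, $j$ preserves brackets. Connections are then precisely the bundle maps $\omega\colon A\to\ad P$ with $\omega\circ j=-\mathrm{id}$. A connection $\omega_0$, with horizontal lift $X\mapsto X^h$, gives an isomorphism of vector bundles
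\begin{equation}\label{e:chi}
\chi\colon \ad P\oplus T\Gamma\to A,\qquad (\varphi,X)\mapsto j\varphi+X^h .
\end{equation}

Let $\calG$ be the Lie algebra of sections of $A$. We pair it with $\calG^*:=\Omega^2(\Gamma,A^*)$ by $\pair{\mu}{a}=\int_\Gamma\mu(a)$. The flow of $a\in\calG$ consists of automorphisms of $P$, which preserve the pairing. Hence
\begin{equation}\label{e:coadjoint}
\pair{L_a\mu}{b}=-\pair{\mu}{[a,b]},\qquad a,b\in\calG,\quad \mu\in\calG^*.
\end{equation}

\section{BFV data on the boundary}\label{s:boundary}
We now state what we use of the BFV theory constructed in \cite[Sections~4 and~5]{CCS}.

Let $\Sigma$ be a compact oriented three-manifold, $P$ a principal $SO(3,1)$-bundle over it, and $\calV$ the associated bundle of rank four. We identify $\ad P=\Lambda^2\calV$ and $\Lambda^4\calV=\underline{\bbR}$, so that the wedge product is an invariant nondegenerate pairing on $\ad P$. The fields are a coframe $e\in\Omega^1(\Sigma,\calV)$, completed to a basis by a fixed section $\epsilon_n$ of $\calV$; a connection $\omega$; ghosts $c\in\Omega^0(\Sigma,\ad P)[1]$, $\xi\in\mathfrak X(\Sigma)[1]$ and $\lambda\in C^\infty(\Sigma)[1]$; and antifields $\gamma^\dag$, $y^\dag$, which are top forms.\footnote{In \cite{CCS} the metric induced by $e$ is nondegenerate, and a structural constraint selects one representative of $\omega$ modulo one-forms $\mathbb V$ with $e\mathbb V=0$. By \eqref{e:V} below, our variable $\mu$ does not depend on the representative.} The degree in $\Lambda^\bullet\calV$ is part of the total degree, so $e$ is even. With $E:=\frac12ee$, the action is
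\begin{equation}\label{e:action}
S^\partial=\int_\Sigma\Big(c\,\dd_\omega E+(\iota_\xi E)F_\omega+\lambda\epsilon_n\big(eF_\omega+\tfrac{\Lambda}{6}e^3\big)\Big)+S_{\mathrm{af}},
\end{equation}
where $S_{\mathrm{af}}$ is a linear combination of the integrals of
\[
[c,c]\gamma^\dag,\quad (L^\omega_\xi c)\gamma^\dag,\quad (\iota_\xi\iota_\xi F_\omega)\gamma^\dag,\quad
[c,\lambda\epsilon_n]y^\dag,\quad L^\omega_\xi(\lambda\epsilon_n)y^\dag,\quad (\iota_{[\xi,\xi]}e)y^\dag,
\]
and $L_\xi^\omega=\iota_\xi\dd_\omega-\dd_\omega\iota_\xi$. The form $\varpi^\partial$ contains no derivatives of the fields. On the classical fields, $Q$ acts by
\begin{equation}\label{e:Q}
\begin{aligned}
Qe&=[c,e]-L^\omega_\xi e+\dd_\omega(\lambda\epsilon_n)+\lambda\sigma,\\
Q\omega&=\dd_\omega c-\iota_\xi F_\omega+\lambda\kappa+\mathbb V,\qquad e\mathbb V=0,
\end{aligned}
\end{equation}
for certain field-dependent one-forms $\sigma$, $\kappa$, $\mathbb V$ whose expressions we do not need. Finally, $Q\lambda$ and $Q\xi+\frac12[\xi,\xi]$ are linear in $\lambda$ and $L_\xi\lambda$.

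\section{Corner structure of the tangent theory}\label{s:corner}
Let now $\Gamma=\partial\Sigma$. The tangent theory is defined by the conditions
\begin{equation}\label{e:tangent}
\lambda|_\Gamma=0,\qquad \xi\text{ is tangent to }\Gamma.
\end{equation}
They are preserved by $Q$, because of the form of $Q\lambda$ and $Q\xi$. From here on, $P$ and $\calV$ denote the restrictions to $\Gamma$. As in \cite{CC}, we have $\calV\cong T\Gamma\oplus\underline{\bbR}^2$, we fix sections $\epsilon_m,\epsilon_n$ spanning the second summand, and the pre-corner fields are the quadruples $(e,\omega,c,\xi)$ on $\Gamma$ with $E\epsilon_m\epsilon_n$ nowhere zero.

\subsection{Pre-corner data}
Define $v\in\calG[1]$ and $\mu\in\calG^*$ by
\begin{equation}\label{e:variables}
\rho(v)=-\xi,\qquad \iota_v\omega=-c,\qquad \mu(a)=-E\,\iota_a\omega .
\end{equation}
For each $\omega$, the map $(c,\xi)\mapsto v$ is a linear isomorphism, so $(e,\omega,v)$ are coordinates on the space of pre-corner fields.

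\begin{proposition}\label{p:data}
The pre-corner two-form and action of the tangent theory are
\begin{equation}\label{e:LP}
\widetilde\varpi=\pair{\delta\mu}{\delta v},\qquad \widetilde S=\tfrac12\pair{\mu}{[v,v]}.
\end{equation}
\end{proposition}

\begin{proof}
Every derivative in $S_{\mathrm{af}}$ is taken along $\xi$, and the third term of \eqref{e:action} is proportional to $\lambda$. By \eqref{e:tangent}, they produce no boundary terms. The first two terms of \eqref{e:action} give
\[
\widetilde\alpha=\int_\Gamma\big(c\,\delta E+(\iota_\xi E)\delta\omega\big).
\]
The three-form $E\,\delta\omega$ vanishes on $\Gamma$ and $\delta\omega$ is horizontal, so $(\iota_\xi E)\delta\omega=-E\,\iota_\xi\delta\omega=E\,\iota_v\delta\omega$. Moreover, $c\,\delta E=\delta E\,\iota_v\omega$. Hence
\[
\widetilde\alpha=\int_\Gamma\big(\delta E\,\iota_v\omega+E\,\iota_v\delta\omega\big)=-\pair{\delta\mu}{v},
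\]
and the formula for $\widetilde\varpi$ follows.

Next, regard $e$ and $\omega$ as forms on $P$, where $\dd e=\dd_\omega e-[\omega,e]$ and $\dd\omega=F_\omega-\frac12[\omega,\omega]$. From $L_v=\iota_v\dd-\dd\iota_v$ we get
\begin{align*}
L_ve&=-\iota_\xi\dd_\omega e+[c,e]+[\omega,\iota_\xi e]+\dd\iota_\xi e=[c,e]-L_\xi^\omega e,\\
L_v\omega&=-\iota_\xi F_\omega+[\omega,c]+\dd c=\dd_\omega c-\iota_\xi F_\omega .
\end{align*}
Thus on $\Gamma$ equations \eqref{e:Q} read $Qe=L_ve$ and $Q\omega=L_v\omega+\mathbb V$. The term $\mathbb V$ does not affect $\mu$: contracting the vanishing three-form $E\mathbb V$ with $X\in T\Gamma$ gives
\begin{equation}\label{e:V}
E\,\iota_X\mathbb V=-(\iota_Xe)\,e\mathbb V=0 .
\end{equation}
Since the map $(e,\omega)\mapsto\mu$ commutes with automorphisms of $P$, we conclude that $Q\mu=L_v\mu$. Finally, $R\mu=0$ and $Rv=v$, so \eqref{e:euler} and \eqref{e:coadjoint} yield
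\[
2\widetilde S=\iota_R\big(\pair{Q\mu}{\delta v}+\pair{\delta\mu}{Qv}\big)=-\pair{L_v\mu}{v}=\pair{\mu}{[v,v]}.\qedhere
\]
\end{proof}

\begin{remark}
Formulas \eqref{e:LP} make sense for all $\mu\in\calG^*$. They define a BF$^2$V structure on $T^*[1]\calG^*=\calG^*\oplus\calG[1]$, whose master equation is the Jacobi identity of $\calG$. This is the \emph{$BF$-like corner theory} of \cite{CC}; see Appendix~\ref{s:dictionary}.
\end{remark}

\subsection{Reduction}
The form $\widetilde\varpi$ contains no derivatives, and the reduction is performed fibrewise over $\Gamma$: the reduced fields are the sections of the quotient bundle.

For any $\mu\in\calG^*$, define $E\in\Omega^2(\Gamma,\Lambda^2\calV)$ by $\mu(j\varphi)=E\varphi$; this is consistent with \eqref{e:variables}. Let $\calN\subset\calG^*$ consist of those $\mu$ for which, at every point, $E$ is a decomposable bivector and $E\epsilon_m\epsilon_n\neq0$.

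\begin{proposition}\label{p:reduction}
The reduced space of the tangent theory is $T^*[1]\calN$. Its symplectic form and action are given by \eqref{e:LP}, where $v$ is any representative of a covector at $\mu$.
\end{proposition}

\begin{proof}
Fix $x\in\Gamma$. The map $(e_1,e_2)\mapsto e_1e_2$, from linearly independent pairs in $\calV_x$ to nonzero decomposable bivectors, is an equivariant map of homogeneous $GL(\calV_x)$-spaces. It is therefore a surjective submersion, and its fibres are copies of $SL(2,\bbR)$. For fixed $E\ne0$, the affine map $\omega\mapsto-E\omega$ reaches every extension to $A_x$ of the functional $j\varphi\mapsto E\varphi$, because $\omega$ is arbitrary on a complement of $\ker\rho$. Lastly, every covector on a submanifold of a vector space is the restriction of a linear functional. It follows that
\[
(e,\omega,v)\mapsto\big(\mu,\ v|_{T_\mu\calN}\big)\in T^*[1]\calN
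\]
is, over each $x$, a surjective submersion with connected fibres. By \eqref{e:LP}, it pulls the canonical symplectic form back to $\widetilde\varpi$. Its fibres are thus the leaves of the kernel of $\widetilde\varpi$.

Automorphisms of $P$ preserve decomposability, and the condition $E\epsilon_m\epsilon_n\ne0$ is open, so $L_a\mu\in T_\mu\calN$ for all $\mu\in\calN$ and $a\in\calG$. By \eqref{e:coadjoint} and skew-symmetry, $\pair{\mu}{[a,b]}$ depends only on the restrictions of $a$ and $b$ to $T_\mu\calN$. Hence the action descends.
\end{proof}

\subsection{The algebroid of linear observables}
We use the polarization $\{c=\xi=0\}$, that is, the zero section $\{v=0\}$. Given a reference connection $\omega_0$, the linear observables of \cite{CC} are
\[
J_\varphi=\int_\Gamma\varphi E,\qquad F_X=\int_\Gamma E\,\iota_X(\omega-\omega_0),
\]
for sections $\varphi$ of $\ad P$ and $X$ of $T\Gamma$. If we set $H_a:=\pair{\mu}{a}$ for $a\in\calG$, then \eqref{e:chi} and \eqref{e:variables} give
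\[
J_\varphi-F_X=H_{\chi(\varphi,X)}.
\]
This identity also defines $J_\varphi$ and $F_X$ on the whole of $\calG^*$.

\begin{theorem}[Canepa--Cattaneo]\label{t:main}
Both in the reduced tangent theory and in the $BF$-like theory, the map $a\mapsto H_a$ is injective and
\begin{equation}\label{e:main}
\{H_a,H_b\}_2=H_{[a,b]},\qquad a,b\in\calG .
\end{equation}
Consequently, for every $\omega_0$, the derived bracket of the observables $J_\varphi-F_X$ defines a bracket on the sections $(\varphi,X)$ of $\ad P\oplus T\Gamma$. With the projection to $T\Gamma$ as anchor, this is a Lie algebroid, and $\chi$ is an isomorphism onto the Atiyah algebroid of $P$.
\end{theorem}

\begin{proof}
In both theories the symplectic form and the action are given by \eqref{e:LP}. The Hamiltonian vector field $\mathbb X_a$ of $H_a$ is therefore the translation $\mathbb X_a\mu=0$, $\mathbb X_av=a$. By \eqref{e:derived},
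\[
\{H_a,H_b\}_2=\tfrac12\,\mathbb X_b\mathbb X_a\pair{\mu}{[v,v]}=\mathbb X_b\pair{\mu}{[a,v]}=\pair{\mu}{[a,b]},
\]
which is \eqref{e:main}.

For injectivity, suppose that $H_a$ vanishes on $\calN$, so that $\int_\Gamma E\,\iota_a\omega=0$ for all pre-corner fields. We may rescale $e$ by any positive function, so $E\,\iota_a\omega=0$ at every point. We may add any $\ad P$-valued one-form to $\omega$, and $E\neq0$, so $\rho(a)=0$. Thus $a=j\varphi$ with $ee\varphi=0$. At each point, the bilinear expression $e_1e_2\varphi$ then vanishes on a nonempty open set of pairs $(e_1,e_2)$, hence identically. Therefore $\varphi=0$.

It follows that the bracket induced on sections of $\ad P\oplus T\Gamma$ is well defined and equals $\chi^{-1}[\chi(\cdot),\chi(\cdot)]$. Since $\rho\circ\chi$ is the projection to $T\Gamma$, the last statement follows.
\end{proof}

\appendix
\section{Formulas with a reference connection}\label{s:dictionary}
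This appendix is not used in the proof. It confirms that \eqref{e:LP} is the BF$^2$V structure written down in \cite{CC}, and it lists the brackets in components.

Fix $\omega_0$, and describe $\mu$ and $v$ by pairs $(E,\Pi)$ and $(\tc,\xi)$ through
\[
\mu(\chi(\varphi,X))=\varphi E-\iota_X\Pi,\qquad v=\chi(\tc,-\xi).
\]
Here $\Pi$ is a one-form with values in two-forms. On pre-corner fields, $\iota_X\Pi=E\,\iota_X(\omega-\omega_0)$ and $\tc=c-\iota_\xi(\omega-\omega_0)$. Evaluating $F_{\omega_0}=\dd\omega_0+\frac12[\omega_0,\omega_0]$ on two invariant vector fields gives the usual expression of the Atiyah bracket,
\begin{equation}\label{e:split}
[\chi(\varphi,X),\chi(\psi,Y)]
=\chi\big([\varphi,\psi]+\iota_X\dd_{\omega_0}\psi-\iota_Y\dd_{\omega_0}\varphi+F_{\omega_0}(X,Y),\ [X,Y]\big).
\end{equation}
In particular, $[v,v]=\chi\big([\tc,\tc]-2\iota_\xi\dd_{\omega_0}\tc+\iota_\xi\iota_\xi F_{\omega_0},\,[\xi,\xi]\big)$. Since $E\,\iota_\xi\dd_{\omega_0}\tc=-(\iota_\xi E)\dd_{\omega_0}\tc$ on $\Gamma$, formulas \eqref{e:LP} become
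\begin{align*}
\varpi&=\int_\Gamma\big(\delta\tc\,\delta E-\iota_{\delta\xi}\delta\Pi\big),\\
S&=\int_\Gamma\Big(\tfrac12[\tc,\tc]E+(\iota_\xi E)\dd_{\omega_0}\tc-\tfrac12\iota_{[\xi,\xi]}\Pi+\tfrac12E\,\iota_\xi\iota_\xi F_{\omega_0}\Big).
\end{align*}
These are, term by term, the symplectic form and the action of the $BF$-like corner theory of \cite{CC}, where $\Pi$ is called $P$. The condition $\operatorname{Pf}(E)=0$, imposed there to pass to the reduced theory, is the Pl\"ucker relation expressing that $E$ is decomposable.

By Theorem~\ref{t:main} and \eqref{e:split},
\[
\{J_\varphi,J_\psi\}_2=J_{[\varphi,\psi]},\qquad
\{J_\varphi,F_X\}_2=J_{\iota_X\dd_{\omega_0}\varphi},\qquad
\{F_X,F_Y\}_2=J_{F_{\omega_0}(X,Y)}-F_{[X,Y]}.
\]

\begin{remark}
Although the BF$^2$V data agree exactly, some other formulas are printed in \cite{CC} with signs different from ours. This concerns the terms containing $\xi$ in $Q$, in $\widetilde\alpha$ and in the definition of $\tc$, the split bracket \eqref{e:split}, and the overall sign of $\{F_X,F_Y\}_2$. Given the first two brackets above, the sign of the third is forced by the Jacobi identity for $J_\varphi$, $F_X$ and $F_Y$.
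\end{remark}

\end{document}
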